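\documentclass{amsart}
\usepackage{amssymb,amsmath,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Spa}{\operatorname{Spa}}
\newcommand{\spe}{\mathrm{sp}}
\newcommand{\R}{\mathrm R}
\newcommand{\HH}{\mathrm H}
\newcommand{\AAA}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\GG}{\mathbb G}
\newcommand{\FF}{\mathcal F}
\newcommand{\GGG}{\mathcal G}
\newcommand{\LL}{\mathcal L}
\newcommand{\NN}{\mathcal N}
\newcommand{\OO}{\mathcal O}
\newcommand{\YY}{\mathcal Y}
\newcommand{\ZZZ}{\mathcal Z}
\newcommand{\mm}{\mathfrak m}
\newcommand{\Gs}{\mathbf g(\chi,\psi)}

\begin{document}

\title{The Katz-Radon transform at an arbitrary valuation}
\author{Claude}
\date{Autonomous unpublished manuscript}

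\begin{abstract}
Let $k$ be any field. We compute the wild monodromy of the convolution of an $\ell$-adic sheaf on $\AAA^1_k$ with a Kummer sheaf of order $n$, at every valuation of $k(t)$ whose residual characteristic does not divide $n\ell$. The answer is a canonical twist of the wild monodromy of the sheaf by Kummer characters and a Gauss sum. This extends a formula of A. Rojas-Le\'on to mixed characteristic, to imperfect residue fields and to non-discrete valuations of any rank. We also define the transform for Galois representations of $p$-adic fields, and prove the same formula for them.
\end{abstract}

\maketitle

\section{Introduction}

The effect of convolution with a Kummer sheaf $\LL_\chi$ on the local monodromy at $0$ of an $\ell$-adic sheaf on the affine line over $\bar{\mathbb F}_p$ is described by a functor $\rho_\chi$, introduced by N. Katz in \cite[3.4]{katz}. Following a result of D. Arinkin for $\mathcal D$-modules \cite{arinkin}, A. Rojas-Le\'on \cite[Theorem 2.2]{rl} showed that for each representation $V$ of the inertia group with a single slope $a>0$ there exists an isomorphism
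\begin{equation}\label{old}
\rho_\chi(V)\cong V\otimes\LL_\chi^{\otimes(a+1)}.
\end{equation}
He gave similar formulas at infinity. Special cases follow from the computations of local Fourier transforms in \cite{fu} and \cite{as10}, and for tame sheaves over a finite field the action of Frobenius was found by M. Dettweiler \cite{dettweiler}.

These results concern valuations of $k(t)$ which are trivial on $k$. But a sheaf can be wildly ramified at many other valuations. Over a number field, for instance, every sheaf is tame at the closed points of the line, while it may be wild along the fibres of an integral model. In this article we prove a formula which holds for every field $k$ and every valuation $v$ of $k(t)$ whose residual characteristic $p$ divides neither $\ell$ nor the order of $\chi$. The wild part of the monodromy $V$ of a sheaf $\FF$ at $v$ is a sum of pieces $V_c$, indexed by leading terms $c$ of elements of $\overline{k(t)}$, and the wild part of the monodromy of $\FF\ast\LL_\chi$ is
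$$
\bigoplus_c V_c\otimes\LL_{\bar\chi}(-c)\otimes\Gs,
$$
where $\Gs$ is the line attached to the Gauss sum (theorem \ref{main}). The isomorphism is canonical, is equivariant for the whole decomposition group, and holds with integral and torsion coefficients. The hypothesis on the order of $\chi$ cannot be removed. For the $t$-adic valuation we get back \eqref{old}, now as an isomorphism of functors, as asked for in \cite[\S 2]{rl}. In the last section we define $\rho_\chi$ for representations of the Galois group of a finite extension of $\mathbb Q_p$, where there is no affine line to convolve on, and prove the same formula there (theorem \ref{padic}).

The proof in \cite{rl} relies on the Fourier transform and on the Ogg-Shafarevich formula, which do not apply at a general valuation. We use the stable model of a marked curve instead. This way of studying cyclic covers is familiar from the arithmetic of superelliptic curves \cite{bw,ddmm,pv}. Our definition of $V_c$ follows the method of A. Abbes and T. Saito \cite{as02,saito}, who measure ramification on small neighbourhoods of the diagonal and find Artin-Schreier sheaves there. The relation between discs and higher ramification at the points of a Berkovich curve is studied by M. Temkin in \cite{temkin}.

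\section{The Katz-Radon transform at a valuation}

Let $k$ be a field, $\Omega$ an algebraic closure of $k(t)$ and $\bar k$ the algebraic closure of $k$ in $\Omega$. Let $v$ be a valuation of $\Omega$, of any rank, with ring $\OO$, maximal ideal $\mm$ and residue field $\kappa$ of characteristic $p>0$. Its decomposition group $D$ is the stabilizer of $\OO$ in $\mathrm{Aut}(\Omega/k(t))$, and its (geometric) wild inertia group is
$$
P=\{g\in D\ :\ g_{|\bar k}=1\text{ and }g(h)/h\in 1+\mm\text{ for all }h\in\Omega^\ast\}.
$$
We recall the following from \cite[5.3]{ep}. The group $P$ is a normal pro-$p$ subgroup of $D$. It is the absolute Galois group of the field obtained from the strict henselization of $\bar k(t)$ by extracting all roots of order prime to $p$. For $M/\bar k(t)$ finite Galois, its image in $\mathrm{Gal}(M/\bar k(t))$ consists of the $\sigma$ such that $\sigma(h)/h\in1+\mm$ for all $h\in M^\ast$.

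Let $\ell\neq p$ be a prime. The coefficient ring $\Lambda$ will be $\bar{\mathbb Q}_\ell$, a finite extension of $\mathbb Q_\ell$, the ring of integers of such an extension, or a finite quotient of that ring. A continuous representation $V$ of $D$ on a finitely generated $\Lambda$-module splits uniquely as $V^P\oplus V^w$. We call $V^w$ its \emph{wild part}. It is an exact functor of $V$.

Let $n$ be prime to $p$, and assume that $k$ contains the group $\mu_n$ of $n$-th roots of unity. Fix a character $\chi:\mu_n\to\Lambda^\ast$, with inverse $\bar\chi$, and a non-trivial character $\psi:\mathbb F_p\to\Lambda^\ast$. They define a Kummer sheaf $\LL_\chi$ and an Artin-Schreier sheaf $\LL_\psi$. We write $\LL_\chi(h)$ for the pull-back by a function $h$, extended by zero where $h$ is not invertible. For $c\in\Omega^\ast$, the stalk $\LL_\chi(c)$ is the line attached to the torsor of $n$-th roots of $c$. Since $1+\mm$ is uniquely $n$-divisible, it depends only on the class of $c$ in $\Omega^\ast/(1+\mm)$. Every $g\in D$ maps $\LL_\chi(c)$ to $\LL_\chi(gc)$, and this map is the identity for $g\in P$. Finally, let
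$$
\Gs=\HH^1_c(\GG_{m,\kappa},\LL_\chi\otimes\LL_\psi).
$$
It is free of rank one, and $D$ acts on it through its action on $\kappa$.

\begin{defn}
Let $\FF$ be a constructible $\Lambda$-sheaf on $\AAA^1_k=\Spec k[x]$. Its \emph{Katz-Radon transform at $v$} is the representation of $D$
$$
\rho_\chi(\FF)=\HH^1_c(\AAA^1_\Omega,\FF\otimes\LL_\chi(t-x))^w,
$$
that is, the wild part of the generic stalk of the convolution $\FF\ast\LL_\chi$.
\end{defn}

Suppose that $k=\bar{\mathbb F}_p$, that $v$ is $t$-adic and that $\FF$ is the canonical extension \cite{katz86} of a totally wild representation. Then this is the functor of Katz, by \cite[3.4.3]{katz}.

We now define the pieces of the generic stalk $V=\FF_t$. Say that $c\in\Omega^\ast$ is \emph{admissible} if $v(c(t-a))<0$ for all $a\in\bar k$. This means that the disc $v(c(x-t))\geq0$ contains no point of $\bar k$. Let $\OO[u]^h$ be the henselization of $\OO[u]$ along $\mm\OO[u]$, which is a normal domain, and let
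$$
\Delta=\Spec(\OO[u]^h\otimes_\OO\Omega),
$$
with base point $u=0$. The map $\pi_1(\Delta)\to\pi_1(\Spec\OO[u]^h)=\pi_1(\AAA^1_\kappa)$ is onto, so the sheaves $\LL_\psi(\gamma u)$ for $\gamma\in\kappa$ give distinct characters of $\pi_1(\Delta)$. If $c$ is admissible, factoring into linear terms shows that
\begin{equation}\label{close}
h(t+u/c)\in h(t)\,(1+\mm\OO[u]^h)\qquad\text{for all }h\in\bar k(x)^\ast.
\end{equation}
So $x=t+u/c$ defines a morphism $e_c:\Delta\to\Spec\bar k(x)$, through which $\pi_1(\Delta)$ acts on $V$. Let
$$
V_c=\Hom_\Delta(\LL_\psi(u),e_c^\ast\FF)\subseteq V
$$
be the eigenspace for the character $\LL_\psi(u)$. Multiplying $u$ by an element of $1+\mm$ does not change this character, so $V_c$ depends only on the class of $c$ in $\Omega^\ast/(1+\mm)$. By transport of structure, $gV_c=V_{gc}$ for $g\in D$.

Here is our main theorem. The sums are over the admissible classes $c$, and $D$ permutes their terms.

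\begin{thm}\label{main}
Let $\FF$ be a constructible $\Lambda$-sheaf on $\AAA^1_k$ with generic stalk $V$. Then $V^w=\bigoplus_cV_c$, and there is a canonical isomorphism of representations of $D$, functorial in $\FF$,
$$
\rho_\chi(\FF)\cong\bigoplus_cV_c\otimes\LL_{\bar\chi}(-c)\otimes\Gs.
$$
\end{thm}

In particular $\rho_\chi(\FF)\cong V^w$ as representations of $P$: convolution with $\LL_\chi$ neither creates nor destroys geometric wild ramification at $v$. By lemma \ref{direct} below, the right hand side depends only on the representation $V$ of $D$, so the transform is local.

\section{Proof of the main theorem}

We first construct the map. Then we show that it is an isomorphism when $\FF$ comes from the regular representation of a finite group, and deduce the general case.

\begin{lem}\label{direct}
For admissible $c$, the morphism $e_c$ maps $\pi_1(\Delta)$ into $P$. The functor $V\mapsto V_c$ is exact, $V_c\subseteq V^w$, and the sum of the $V_c$ is direct.
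\end{lem}

\begin{proof}
Let $\OO_0=\OO\cap\bar k(t)$, and let $\OO_0^{sh}\subseteq\OO$ be its strict henselization. By \eqref{close}, $h(t)\mapsto h(t+u/c)$ is a homomorphism $e:\OO_0\to\OO[u]^h$ which is congruent to the inclusion modulo $\mm$. By the henselian property it extends uniquely to $\OO_0^{sh}$ with the same congruence, and setting $u=0$ in this extension gives the inclusion. Every element of $\OO_0^{sh}$ is a unit times an element of $\OO_0$, so $e(h)\in h(1+\mm\OO[u]^h)$ for all $h\in\OO_0^{sh}$. Thus $e(h)$ has roots of every order prime to $p$ on $\Delta$, which proves the first claim. Exactness follows because $P$ is a pro-$p$ group. Moreover $V_c$ is stable under $P$ and $V_c\cap V^P=0$, so $V_c\subseteq V^w$.

Suppose that $\sum w_c=0$ is a non-empty finite sum with $0\neq w_c\in V_c$. Among its indices choose $c_0$ with $v(c_0)$ minimal. Then $e_{c_0}$ is the composition of $e_c$ with the endomorphism $u\mapsto(c/c_0)u$ of $\Delta$. For the action through $e_{c_0}$, the vector $w_c$ is therefore an eigenvector for $\LL_\psi(\gamma u)$, where $\gamma$ is the residue of $c/c_0$. Since $\gamma=1$ only for the class of $c_0$, we get $w_{c_0}=0$, a contradiction.
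\end{proof}

For an $\OO$-scheme with special fibre $i$ and generic fibre $j$, let $\R\Psi=i^\ast\R j_\ast$ be the nearby cycles functor. It commutes with proper direct images. As $\Omega$ is algebraically closed, smooth base change gives $\R\Psi\Lambda=\Lambda$ on smooth $\OO$-schemes.

Assume for now that $\Lambda$ is finite. For admissible $c$, the coordinate $u=c(x-t)$ defines a model $\PP^1_\OO$ of the $x$-line. By the affine analogue of proper base change \cite{gabber},
\begin{equation}\label{Vc}
V_c=\Hom_{\AAA^1_\kappa}(\LL_\psi,\R^0\Psi\FF).
\end{equation}
We have $\LL_\chi(t-x)=\LL_\chi(u)\otimes\LL_{\bar\chi}(-c)$, and $\LL_\chi(u)$ is smooth on $\GG_{m,\OO}$. So the evaluation map $V_c\otimes\LL_\psi\to\R^0\Psi\FF$ and the inclusion of $\GG_{m,\kappa}$ in $\PP^1_\kappa$ give a map
\begin{align*}
\alpha_c:V_c\otimes\LL_{\bar\chi}(-c)\otimes\Gs&\to\HH^1_c(\GG_{m,\kappa},\R\Psi(\FF\otimes\LL_\chi(t-x)))\\
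&\to\HH^1_c(\AAA^1_\Omega,\FF\otimes\LL_\chi(t-x)).
\end{align*}
Another representative of the class of $c$ gives the same model and the same coordinate on its special fibre, hence the same map. The sum $\alpha=\sum_c\alpha_c$ is functorial in $\FF$, and it is $D$-equivariant by transport of structure. Its source has no $P$-invariants, so its image lies in $\rho_\chi(\FF)$.

We need some facts about semistable curves. They are standard over discrete valuation rings, and we include the proofs for a general $\OO$. The \emph{Milnor fibre} at a closed point is the generic fibre of the strict localization there.

\begin{lem}\label{local}
Let $\ZZZ$ be a stable marked curve over $\OO$ with smooth generic fibre, $h\neq0$ a rational function on it and $E$ a component of the special fibre.
\begin{enumerate}
\item There is a $b\in\Omega^\ast$ such that $h/b$ is a unit at the generic point of $E$. Near a point $z\in E$ where $\ZZZ$ is smooth, $h/b$ is a unit times $\prod_q s_q^{\mathrm{ord}_q(h)}$, where $q$ runs over the zeros and poles of $h$ specializing to $z$ and $s_q$ is an equation of the closure of $q$.
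\item Let $\Lambda$ be a finite field, and suppose that all zeros and poles of $h$ are marked. Let $\NN$ be $\LL_\chi(h)$, extended by zero at all marked points. Then $\R\Psi\NN$ is a smooth sheaf of rank one away from the nodes and marked points, and it vanishes at the marked points.
\item In the situation of (2), let $z\in E$ be a node, and $m$ the order of the reduction of $h/b$ along a branch of $E$ at $z$. If $\chi^m\neq1$ then $(\R\Psi\NN)_z=0$. Otherwise $\NN$ is constant on the Milnor fibre, the branch determines an isomorphism $(\R^1\Psi\NN)_z\cong(\R^0\Psi\NN)_z(-1)$, and the higher stalks vanish.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The local ring $B'$ at the generic point of $E$ is essentially \'etale over a Gauss valuation ring, so it is a valuation ring with the same value group as $\OO$. This gives $b$. Let $B$ be the local ring at $z$. By flatness, an element of $B$ which is non-zero modulo $\mm$ is not a zero divisor modulo any element of $\mm$. Therefore $B=B'\cap(B\otimes\Omega)$. The quotient of $h/b$ by the given product is a unit in both $B'$ and $B\otimes\Omega$, so it is a unit in $B$.

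(2) The first claim follows from (1). We may assume that $n$ is the order of $\chi$, so that it is prime to $\ell$. Near a marked section $s=0$, the sheaf $\NN$ is a direct summand of the direct image, from the smooth cover given by $s^{1/n}$, of $\Lambda$ extended by zero along the section. The nearby cycles of this last sheaf vanish on the section.

(3) We may work on $\mathcal X=\Spec\OO[s,s']/(ss'-a)$ with $0\neq a\in\mm$, where $s$ is the coordinate on the given branch. This is the complement of two sections in the smooth locus of a conic, and every Kummer sheaf $\LL_\eta(s)$ of order prime to $p$ is tame along them. Hence
$$
\R\Gamma(\GG_{m,\Omega},\LL_\eta)=\R\Gamma(\mathcal X_\kappa,\R\Psi\LL_\eta(s))=(\R\Psi\LL_\eta(s))_z.
$$
The last equality holds because a Kummer sheaf extended by zero to $\AAA^1_\kappa$ has no cohomology. The same computation applies to the constant sheaf $\mu_N$ for $N$ prime to $p$. It shows that $\HH^1$ of the Milnor fibre with values in $\mu_N$ is free over $\mathbb Z/N$ on the class of $s$. The order along the branch therefore identifies this group with $\mathbb Z/N$. In particular $\NN\cong\LL_{\chi^m}(s)$ on the Milnor fibre, and all the claims follow.
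\end{proof}

Let $f:Y\to\PP^1_{\bar k}$ be a Galois cover of smooth connected projective curves, with group $G$. Let $\Sigma\subset\PP^1(\bar k)$ be a finite set with at least three elements, containing $\infty$ and the branch points, and put $S=f^{-1}(\Sigma)$. Choose $y\in Y(\Omega)$ above $x=t$. The actions of $G$ and $P$ on $Y(\Omega)$ commute, and
$$
Q=\{\sigma\in G\ :\ \sigma y\in Py\}
$$
is a $p$-group. It is the image of $P$ when $\bar k(Y)$ is embedded in $\Omega$ by means of $y$.

Let $\ZZZ$ be the stable model over $\OO$ of $Y_\Omega$ marked by $S\cup Gy$. It exists and is unique because the stack of stable marked curves is proper \cite{knudsen} and $\Omega$ is algebraically closed. By uniqueness, $G$ and $P$ act on its special fibre $Z$. The two actions are $\kappa$-linear and commute, and $P$ acts through a finite $p$-group. Call a component of $Z$ \emph{wild} if $P$ does not fix it pointwise. The \emph{special} points of $Z$ are its nodes and marked points.

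\begin{lem}\label{tree}
There are components $E_1,\dots,E_r$ of $Z$, with $r\geq 0$, and subgroups $Q=Q_1\supsetneq\dots\supsetneq Q_{r+1}=1$ with the following properties.
\begin{enumerate}
\item The wild components are the $\sigma E_i$ for $1\leq i\leq r$ and $\sigma\in G/Q_i$, and these are distinct.
\item A node $\infty_i\in E_i$ cuts off from $Z$ a tree $T_i\supseteq E_i$ of projective lines, whose set of marked points is $Q_iy$. No point of $Y(\bar k)$ specializes to $T_i-\{\infty_i\}$.
\item $Q_i$ acts on $E_i-\{\infty_i\}\cong\AAA^1_\kappa$ by translations, with kernel $Q_{i+1}$. The special points of this line form one orbit.
\end{enumerate}
\end{lem}

\begin{proof}
Forgetting the points of $Gy$ gives an equivariant contraction $Z\to Z_0$ onto the special fibre of the stable model of $(Y_\Omega,S)$. That model is defined over $\OO\cap\bar k$, so $P$ acts trivially on $Z_0$. The curve $Z$ is obtained from $Z_0$ by inserting chains of projective lines at some nodes and marked points, and then attaching rooted trees of projective lines which carry no point of $S$.

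The components coming from $Z_0$ are not wild. On a member of a chain $P$ fixes two points, so it acts trivially, since $\kappa^\ast$ has no $p$-torsion. Thus all wild components lie in the rooted trees. By stability, every component of such a tree is on the path from the root to some marked point $\sigma y$. As $G$ permutes the wild components, it is enough to look at the path to $y$. If there is no such path, or if it has no wild component, then $P$ fixes $y$ and we take $r=0$.

Otherwise let $E_1$ be the first wild component on the path, and $E_2,\dots,E_r$ the following ones, with $y$ on $E_r$. Let $\infty_i$ be the node through which the path enters $E_i$, and $T_i$ the subtree beyond it. The group $P$ fixes $\infty_1$ and preserves $E_1$. Being a $p$-group, it acts on $E_1-\{\infty_1\}$ by translations, not all trivial. So it has no fixed point on $T_1-\{\infty_1\}$. It follows that all $E_i$ are wild, and that no point of $Y(\bar k)$ specializes to $T_1-\{\infty_1\}$.

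Contract the subtrees attached to $E_1-\{\infty_1\}$, by forgetting all marked points but one on each of them. The new model is smooth along this affine line. Let $h\in\bar k(Y)^\ast$. None of its zeros or poles specializes to the line, so by lemma \ref{local}(1) some $h/b$ is a unit along it. The reduction of $h/b$ is then constant. Hence $h(\sigma y)/h(y)\in1+\mm$ for every marked point $\sigma y$ of $T_1$. As $h$ is arbitrary, $\sigma\in Q$. Conversely $Qy=Py$ lies on $T_1$.

Put $Q_i=\{\sigma\in G:\sigma y\text{ lies on }T_i\}$ for $i\leq r$, so that $Q_1=Q$. If $\sigma\in Q_i$, then $E_i$ and $\sigma E_i$ occupy the same position on the path to $\sigma y$, so they are equal. Thus $Q_i$ is the stabilizer of $E_i$. It is a $p$-group, so it acts on $E_i-\{\infty_i\}$ by translations. It is transitive on the marked points of $T_i$, hence on the special points of this line, and there are at least two of those. The kernel of the action is the stabilizer of any one of them, which is $Q_{i+1}$.
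\end{proof}

In the next two statements $k=\bar k$, $\Lambda$ is a finite field, and $\FF$ is the restriction of $f_\ast\Lambda$ to $\PP^1-\Sigma$, extended by zero. So $V$ is the space of functions $Gy\to\Lambda$.

Choose $b_i\in\Omega^\ast$ such that $u_i=(x-t)/b_i$ is a unit at the generic point of $E_i$. Being $G$-invariant, it is also a unit at the generic point of each $\sigma E_i$. Let
$$
W_i=\coprod_{\sigma\in G/Q_i}\sigma(E_i-\{\infty_i\}),
$$
and let $\ZZZ_i$ be the model obtained by contracting the subtrees attached to $W_i$, as above. By lemma \ref{local}(1), $u_i$ is regular on $\ZZZ_i$ along $W_i$. Take a coordinate $z$ on $E_i-\{\infty_i\}$ vanishing at the specialization of $y$, and view $Q_i/Q_{i+1}$ as a subgroup of $\kappa$. Then the reduction $\bar u_i$ of $u_i$ on this line is a non-zero constant times
\begin{equation}\label{additive}
\prod_{w\in Q_i/Q_{i+1}}(z-w)^{|Q_{i+1}|},
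\end{equation}
an additive polynomial of degree $|Q_i|$. In particular $\bar u_i:W_i\to\AAA^1_\kappa$ is finite of degree $|G|$.

\begin{lem}\label{regular}
The elements $1/b_i$ are admissible and have distinct valuations. For the model with coordinate $u_i$ we have $\R\Psi\FF=\bar u_{i\ast}\Lambda$ on $\AAA^1_\kappa$. The sum of the $V_c$ with $v(c)=-v(b_i)$ is the space of functions on $Gy$ which are constant on every $\sigma Q_{i+1}y$ and have sum zero on every $\sigma Q_iy$. These $r$ spaces add up to $V^w$, and all other $V_c$ are zero.
\end{lem}

\begin{proof}
Let $\ZZZ_i'\subset\ZZZ_i\times\PP^1_\OO$ be the closure of the graph of $u_i$. It is proper and flat over the valuation ring $\OO$, hence finitely presented. Its special fibre is connected, and it is isomorphic to $\ZZZ_i$ near $W_i$. The pull-back of $\mathcal O_{\PP^1}(1)$ has degree $|G|$ on the special fibre, and the closure of $W_i$ already accounts for this degree. So all other components are contracted by $u_i$. They can meet the closure of $W_i$ only at poles of $\bar u_i$, so by connectedness they all map to $\infty$. Thus the preimage of $\AAA^1_\kappa$ in $\ZZZ_i'$ is $W_i$.

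If $a\in\bar k$ satisfied $v(a-t)\geq v(b_i)$, the points of $f^{-1}(a)$ would then specialize to $W_i$, contradicting lemma \ref{tree}(2). So $1/b_i$ is admissible. The formula for $\R\Psi\FF$ follows by proper base change. Its left hand side depends only on $v(b_i)$, and the space of sections of its right hand side has dimension $[G:Q_i]$. Hence the $v(b_i)$ are distinct.

Up to a power of Frobenius, \eqref{additive} is an isogeny of $\GG_a$ with Galois group $Q_i/Q_{i+1}$. Every extension of $\GG_{a,\kappa}$ by $\mathbb F_p$ is the pull-back of the Artin-Schreier extension by a unique map $u\mapsto\gamma u$. So there is a subgroup $X_i\subset\kappa$ of order $[Q_i:Q_{i+1}]$ such that
\begin{equation}\label{push}
\bar u_{i\ast}\Lambda=\bigoplus_{\gamma\in X_i}M_\gamma\otimes\LL_\psi(\gamma u_i),\qquad\dim M_\gamma=[G:Q_i].
\end{equation}
By \eqref{Vc}, the non-zero $V_c$ with $v(c)=-v(b_i)$ are the $V_{\gamma/b_i}=M_\gamma$ for $0\neq\gamma\in X_i$. The stalk of \eqref{push} at $0$ consists of the functions constant on every $\sigma Q_{i+1}y$. The terms with $\gamma\neq0$ form the kernel of the trace maps of the components of $W_i$, which gives the description in the statement. The total dimension of these spaces is
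$$
\sum_{i=1}^r([G:Q_{i+1}]-[G:Q_i])=|G|-[G:Q]=\dim V^w,
$$
and we conclude by lemma \ref{direct}.
\end{proof}

\begin{prop}\label{free}
Suppose that $\chi\neq1$. Then $\alpha$ is an isomorphism onto $\rho_\chi(\FF)$, and $P$ acts trivially on $\HH^q_c(\AAA^1_\Omega,\FF\otimes\LL_\chi(t-x))$ for $q\neq1$.
\end{prop}

\begin{proof}
Let $\NN$ be the sheaf $\LL_\chi(t-x)$ on $Y_\Omega$, extended by zero at $S\cup Gy$. The groups in question are the $\HH^q(Z,\R\Psi\NN)$. By \eqref{additive}, the order of $\bar u_i$ at a special point of $\sigma E_i$ is $|Q_{i+1}|$ or $-|Q_i|$. These numbers are prime to the order of $\chi$, so by lemma \ref{local} the complex $\R\Psi\NN$ vanishes at every special point of every wild component. Let $W_i^\circ=\bar u_i^{-1}(\GG_m)$ be the set of non-special points of $W_i$, and $Z'$ the union of the components which are not wild. We get a $P$-stable decomposition
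\begin{equation}\label{split}
\HH^q(Z,\R\Psi\NN)=\HH^q(Z',\R\Psi\NN)\oplus\bigoplus_{i=1}^r\HH^q_c(W_i^\circ,\R\Psi\NN).
\end{equation}

We claim that $P$ acts trivially on the first summand. We may assume that $\chi$ has order $n$. The group $P$ fixes every closed point $z\in Z'$, and every branch through it. If $(\R^0\Psi\NN)_z\neq0$, it is the line attached to the $\mu_n$-torsor of $n$-th roots of $t-x$ on the Milnor fibre. The action of $P$ on this torsor is given by a homomorphism $P\to\mu_n$, which must be trivial. By lemma \ref{local}(3), $P$ acts trivially on all stalks of all $\R^q\Psi\NN$ over $Z'$. Its action on $\HH^q(Z',\R\Psi\NN)$ is then unipotent, and therefore trivial.

The maps $\ZZZ\to\ZZZ_i\leftarrow\ZZZ_i'$ are proper, and they are isomorphisms on the generic fibre and over a neighbourhood of $W_i^\circ$. The preimage of $\GG_{m,\kappa}$ under $u_i:\ZZZ_i'\to\PP^1_\OO$ is $W_i^\circ$. So proper base change identifies the inclusion of the $i$-th summand of \eqref{split} with the map
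$$
\HH^q_c(\GG_{m,\kappa},\R\Psi(\FF\otimes\LL_\chi(t-x)))\to\HH^q_c(\AAA^1_\Omega,\FF\otimes\LL_\chi(t-x))
$$
for the model with coordinate $u_i$. By \eqref{push}, its source is
$$
\bigoplus_{\gamma\in X_i}M_\gamma\otimes\LL_\chi(-b_i)\otimes\HH^q_c(\GG_{m,\kappa},\LL_\psi(\gamma u_i)\otimes\LL_\chi(u_i)).
$$
The term with $\gamma=0$ vanishes because $\chi\neq1$. The others vanish for $q\neq1$, and for $q=1$ the map on them is by definition $\alpha_{\gamma/b_i}$. So $\alpha$ is an isomorphism onto the sum of the last $r$ terms of \eqref{split} in degree one. As its source has no $P$-invariants, this sum is the wild part.
\end{proof}

\begin{proof}[{\bf Proof of theorem \ref{main}}]
Write $\HH^q(\FF)$ for the wild part of $\HH^q_c(\AAA^1_\Omega,\FF\otimes\LL_\chi(t-x))$. For finite $\Lambda$ we will show that $V^w=\bigoplus V_c$, that $\HH^q(\FF)=0$ for $q\neq1$, and that $\alpha$ is an isomorphism onto $\HH^1(\FF)$. Equivariance is already known, so we may assume that $k=\bar k$. We may also replace $\FF$ by the extension by zero of its restriction to a dense open set, since $P$ acts trivially on $\FF_a\otimes\LL_\chi(t-a)$ for $a\in\bar k$.

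Suppose first that $\Lambda$ is a finite field. For suitable $f$ and $\Sigma$, the sheaf $\FF$ then comes from a $\Lambda[G]$-module. This module is a quotient of a free one, so $V^w=\bigoplus V_c$ by lemmas \ref{direct} and \ref{regular}. Let $\chi\neq1$. On $\Lambda[G]$-modules the functor $\HH^0$ is zero. The functor $\HH^2$ is right exact and vanishes on free modules by proposition \ref{free}, so it is zero too. Hence $\alpha$ is a morphism between exact functors. It is an isomorphism on free modules, so it is an isomorphism.

Now let $\chi=1$. Then $\FF\otimes\LL_\chi(t-x)$ is the kernel of the map from $\FF$ to its stalk $V$ at $x=t$. As $P$ acts trivially on $\HH^q_c(\AAA^1_\Omega,\FF)=\HH^q_c(\AAA^1_{\bar k},\FF)$, the boundary map $V^w\to\HH^1(\FF)$ is an isomorphism and the other $\HH^q(\FF)$ vanish. The analogous boundary map $\Lambda\to\Gs$, for $\LL_\psi$ and the point $0$, is also an isomorphism. The two are compatible under $V_c\otimes\LL_\psi\to\R\Psi\FF$. So $\alpha$ is identified with the first one.

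If $\Lambda$ is a finite quotient of a ring of integers with uniformizer $\lambda$, filter $\FF$ by the $\lambda^i\FF$ and use the five lemma. For a ring of integers, pass to the limit over the $\FF/\lambda^i\FF$. Only finitely many $c$ occur, because $V_c/\lambda V_c=(V/\lambda V)_c$. The remaining cases follow by extending scalars.
\end{proof}

\section{Some special cases}

Suppose first that $k$ has characteristic $p$ and that $v$ is trivial on $k$, with $v(t)=1$ or $v(t)=-1$. Then $P$ is the usual wild inertia group at $0$ or at $\infty$.

\begin{lem}\label{slope}
For $a>0$, the part of slope $a$ of $V$ is the sum of the $V_c$ with $v(ct)=-a$.
\end{lem}

\begin{proof}
As in the proof of theorem \ref{main}, we may assume that we are in the situation of lemma \ref{regular}. Let $z$ be a uniformizer of $Y$ at the point to which $y$ specializes. Let $G_j$ be the lower ramification groups there, $e=|G_0|$, and $j(\sigma)=\sup\{j:\sigma\in G_j\}$. Then $v(z(\sigma y)/z(y)-1)=j(\sigma)/e$ for $\sigma\in G_0$. The model $\ZZZ$ is obtained from the constant model by separating the marked points and stabilizing. So if $j_1<\dots<j_r$ are the positive jumps of the filtration, then $Q_i=G_{j_i}$, and $E_i-\{\infty_i\}$ is the reduction of the disc $v(z/z(y)-1)\geq j_i/e$. On this disc $x/t-1$ is a unit times $\prod_{\sigma\in G_0}(z-z(\sigma y))/z(y)$. Therefore
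$$
v(b_i/t)=\frac1e\sum_{\sigma\in G_0}\min(j_i,j(\sigma))=\varphi(j_i),
$$
where $\varphi$ is the Herbrand function \cite[IV.3]{serre}. The $i$-th space in lemma \ref{regular} is exactly the part of slope $\varphi(j_i)$.
\end{proof}

\begin{cor}\label{functor}
Let $k$ be algebraically closed, and $a=m/d>0$ in lowest terms. Let $\LL_\eta$ be a tame character with $\LL_\eta^{\otimes d}=\LL_\chi^{\otimes(d\pm m)}$, the sign being that of $v(t)$. On representations of the inertia group with the single slope $a$, the functors $\rho_\chi$ and $(-)\otimes\LL_\eta$ are isomorphic.
\end{cor}

\begin{proof}
Representations extend functorially to sheaves \cite{katz86}. By lemma \ref{slope}, the classes which occur are of the form $c=\gamma t^{-(d\pm m)/d}$ with $\gamma\in k^\ast$. Let $\tau:D\to\prod_{\ell'\neq p}\mathbb Z_{\ell'}(1)$ be the action on the roots of $t$. Since $d$ is prime to $d\pm m$, an element $g$ fixes the class $c$ if and only if $\tau(g)=d\tau'$ for some $\tau'$. It then acts on $\LL_{\bar\chi}(-c)$ as $\tau'$ acts on $\LL_\chi^{\otimes(d\pm m)}=\LL_\eta^{\otimes d}$, that is, as $g$ acts on $\LL_\eta$. The action of $D$ on $\Gs$ is trivial.

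Choose one $c$ in each orbit of $D$ and an isomorphism of lines $\LL_{\bar\chi}(-c)\otimes\Gs\cong\LL_\eta$. By the above, it extends uniquely to an equivariant family of isomorphisms over the orbit. These choices do not involve $V$, so theorem \ref{main} gives an isomorphism of functors.
\end{proof}

This contains \cite[Theorems 2.2 and 4.1]{rl}, and gives a positive answer to the question at the end of \cite[\S2]{rl}.

For an example in mixed characteristic, let $k$ be a finite extension of $\mathbb Q_p(\mu_{np})$, let $v$ extend the Gauss valuation and let $\Lambda=\bar{\mathbb Q}_\ell$. Take $h\in k(x)$ with $v(h(t))=v(h'(t))=0$, and $\FF=\LL_\varepsilon(h)$ for a non-trivial character $\varepsilon$ of $\mu_p$. Let $\zeta\in\mu_p$ satisfy $\varepsilon(\zeta)=\psi(1)$, and put $c=(\zeta-1)^{-p}h'(t)/h(t)$. The equation
$$
(1+(\zeta-1)w)^p=h(t+u/c)/h(t)
$$
reduces to $w^p-w=u$ after subtracting $1$ and dividing by $(\zeta-1)^p$. So $V=V_c$. Whatever the rank of $\FF\ast\LL_\chi$, its wild part along the special fibre is therefore the single character
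$$
\LL_\varepsilon(h(t))\otimes\LL_\chi\big(-(\zeta-1)^ph(t)/h'(t)\big)\otimes\Gs.
$$

The same valuation shows that theorem \ref{main} fails if $p$ divides the order of $\chi$. Let $\FF$ be the constant sheaf on $\GG_m$, extended by zero. Then $V^w=0$, but the generic stalk of $\FF\ast\LL_\chi$ is $\LL_\chi(t)$, on which $P$ acts non-trivially.

\section{A variant for $p$-adic fields}

Let now $K$ be a finite extension of $\mathbb Q_p(\mu_n)$, with uniformizer $\pi$, residue field $k$ and absolute Galois group $G_K$. For a field of Laurent series, the functor of Katz is a group of vanishing cycles \cite[\S2]{rl}. In other words, it is the cohomology of $V\otimes\LL_\chi(t-x)$ on the open unit disc over $\overline{k((t))}$. We replace this disc by its analogue in the theory of L. Fargues and J.-M. Fontaine \cite{ff}.

Let $C$ be the completion of $\bar K$ and $F$ its tilt. Let $\varpi\in F$ be a compatible system of $p$-power roots of $\pi$, and normalize the valuation of $F$ by $v(\varpi)=1$. We have $F^\ast/(1+\mm_F)=C^\ast/(1+\mm_C)$. Put
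$$
A=\mathrm W(\OO_F)\otimes_{\mathrm W(k)}\OO_K,\qquad\xi=[\varpi]-\pi,\qquad\YY=\{[\varpi]\neq0\}\subset\Spa(A,A).
$$
The element $\xi$ generates the kernel of the natural map $A\to\OO_C$, and plays the role of $t-x$. The adic space $\YY$ is a union of strongly noetherian affinoids \cite[Theorem 3.2]{kedlaya}, so the \'etale cohomology of \cite{huber} applies to it.

The group $G_K$ acts on $\YY$ through $F$. For $g\in G_K$ the quotient $g\xi/\xi$ is a unit of $A$. Its residue is $1$, since both $\xi$ and $g\xi$ map to $-\pi$ in $\mathrm W(\bar k)\otimes\OO_K$. So it has a canonical $n$-th root, which makes $\LL_\chi(\xi)$ an equivariant sheaf. The open set $\pi\neq0$ lies over $\Spec K$, so a representation $V$ of $G_K$ gives an equivariant local system on it. Its stalk at $\xi=0$ is $V$. Let $\GGG$ be $V\otimes\LL_\chi(\xi)$, extended by zero at $\pi\xi=0$, and define
$$
\rho_\chi(V)=\HH^1(\YY,\GGG).
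$$
Here $\Lambda$ is finite. For the other coefficient rings we take limits and extend scalars, both in the definition and in the theorem below.

For $b\in F$ with $v(b)=s>0$, let $\Delta_s$ be the disc $|\xi|\leq|[b]|$, and $\partial\Delta_s$ the circle $|\xi|=|[b]|$. If $v(c)=-s$, then $u_c=-[c]\xi$ is a coordinate on the reduction of $\Delta_s$, which is an affine line by \eqref{chart} below. So we have a local system $\LL_\psi(u_c)$ on $\Delta_s$. For $s>1$ we put, as before, $V_c=\Hom_{\Delta_s}(\LL_\psi(u_c),V)\subseteq V$.

\begin{thm}\label{padic}
Let $V$ be a representation of $G_K$ with a single slope $a>0$. Then $V=\bigoplus_cV_c$, where $c$ runs over the classes of valuation $-(a+1)$, and there is a canonical and functorial isomorphism of representations of $G_K$
$$
\rho_\chi(V)\cong\bigoplus_cV_c\otimes\LL_{\bar\chi}(-c)\otimes\Gs.
$$
In particular, if $a=m/d$ in lowest terms and $\LL_\eta$ is a tame character of the inertia group with $\LL_\eta^{\otimes d}=\LL_\chi(\pi)^{\otimes(m+d)}$, then $\rho_\chi(V)\cong V\otimes\LL_\eta$ on the inertia group.
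\end{thm}

We need a substitute for smooth base change. Let $L/K$ be finite and totally ramified, with uniformizer $\pi_L$, and define $A_L$, $\YY_L$, $\varpi_L$ and $\xi_L=[\varpi_L]-\pi_L$ as for $K$. For $v(b)=r>0$, the disc $B_r=\{|\xi_L|\leq|[b]|\}\subset\YY_L$ has as ring of definition the completion $R$ of $A_L[z]/([b]z-\xi_L)$. Let $\epsilon\in\mm_F$ have small valuation. Then $\pi_L\in[\epsilon]R$, and $([\epsilon],[b]z-\xi_L)$ is a regular sequence in $A_L[z]$. Hence $R$ has no $[\epsilon]$-torsion and
\begin{equation}\label{chart}
R/[\epsilon]=(\OO_F/\epsilon)[z].
\end{equation}
So every affine \'etale scheme $W$ over the line $\AAA^1$ over the residue field lifts uniquely to a complete, formally \'etale $R$-algebra $R_W$. This defines a morphism of \'etale sites $\spe:B_r\to\AAA^1$. The same holds for the cover of $B_r$ given by $z^{1/n}$, with $z^{1/n}$ as coordinate. All this, and the next lemma, remain valid if $F$ is replaced by a complete algebraically closed extension.

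\begin{lem}\label{tilt}
For $B_r$ and for this cover, $\R\spe_\ast\Lambda=\Lambda$.
\end{lem}

\begin{proof}
Write $z$ for the coordinate in either case. A strongly noetherian affinoid has the same cohomology with constant finite coefficients as the spectrum of its ring \cite[3.2]{huber}. So $\R^q\spe_\ast\Lambda$ is the sheaf associated with $W\mapsto\HH^q(\Spec R_W[1/[\epsilon]],\Lambda)$.

Let $R_W'$ be the completion of $\bigcup_iR_W[z^{1/p^i}]$. These extensions are finite free of degree invertible in $\Lambda$, so by the trace map they induce injections on cohomology. By the Fujiwara-Gabber theorem \cite[\S6]{bm}, completing an $[\epsilon]$-henselian ring does not change its cohomology after inverting $[\epsilon]$. Thus our presheaf embeds in $W\mapsto\HH^q(\Spec R'_W[1/[\epsilon]],\Lambda)$.

By \eqref{chart}, Frobenius induces a bijection $R_W'/[\epsilon^{1/p}]\to R'_W/[\epsilon]$. So $R'_W$ is perfectoid, and its tilt is the completed perfection of a smooth lifting of $W$ to $\OO_F$. Tilting preserves the cohomology of the generic fibre, functorially \cite[Theorem 2.2.7]{cs}. For the tilt this cohomology is $\HH^q(W,\Lambda)$, because $\R\Psi\Lambda=\Lambda$ over $\OO_F$. Our presheaf therefore embeds in $W\mapsto\HH^q(W,\Lambda)$, whose associated sheaf is $\Lambda$ for $q=0$ and zero for $q>0$.
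\end{proof}

It follows that $\R\spe_\ast$ takes the lifting of a local system on an open subset of $\AAA^1$ back to that local system. The points $\pi_L=0$ and $\xi_L=0$ have algebraically closed residue fields, so extension by zero at one of them goes to extension by zero at its specialization. As in lemma \ref{local}(2), the cover $z^{1/n}$ also gives $\R\spe_\ast\LL_\chi(z)=\LL_\chi(z)$, first when $\Lambda$ is a field and then in general by filtering.

\begin{proof}[{\bf Proof of theorem \ref{padic}}]
We will show that $V=\bigoplus V_c\otimes\LL_\psi(u_c)$ on $\Delta_{a+1}$, and that the restriction map
\begin{equation}\label{res}
\R\Gamma(\YY,\GGG)\to\R\Gamma(\Delta_{a+1},\GGG)
\end{equation}
is an isomorphism. This suffices. Indeed $\LL_\chi(\xi)=\LL_\chi(u_c)\otimes\LL_{\bar\chi}(-c)$, and by the above
$$
\HH^1(\Delta_{a+1},\LL_\psi(u_c)\otimes\LL_\chi(u_c))=\HH^1(\AAA^1_{\bar k},\LL_\psi\otimes\LL_\chi)=\Gs.
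$$
All these identifications are functorial, and equivariant by transport of structure. The last assertion of the theorem then follows as in corollary \ref{functor}.

Let $L$ be the splitting field of $V$. An unramified extension of $K$ changes neither $\YY$ nor $\GGG$, so we may assume that $L/K$ is totally ramified, with group $G$ of order $e$. Let $N=G_j$ be the last non-trivial lower ramification group. Then $j\geq1$, $a=\varphi(j)$ and $V^N=0$. Write $\sigma\pi_L-\pi_L$ as a unit times $\pi_L^{i(\sigma)}$, with $i(1)=\infty$. The group $G$ acts on $A_L=A\otimes_{\OO_K}\OO_L$ through $\OO_L$. The product $\prod_\sigma\sigma\xi_L$ lies in $\xi A$ and reduces to $\varpi_L^e$ modulo $\pi$, so it is a unit times $\xi$.

Consider $\sigma\xi_L=\xi_L+\pi_L-\sigma\pi_L$ on $B_r$, where $\xi_L=[b]z$ and $\pi_L=[\varpi_L]-[b]z$. If $i(\sigma)/e\geq r$, then $\sigma z=\sigma\xi_L/[b]$ lies in $R$ and reduces to a polynomial of degree one, so $\sigma B_r=B_r$. If $i(\sigma)/e<r$, then $\sigma\xi_L$ is a unit of $R$ times $[\varpi_L]^{i(\sigma)}$, so $\sigma B_r$ is disjoint from $B_r$. Taking the product, we get
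$$
\xi=[b']U,\qquad v(b')=H(r):=\sum_{\sigma\in G}\min(r,i(\sigma)/e),
$$
where $U\in R$ reduces to a polynomial $\bar U$ whose degree is the order of the stabilizer of $B_r$. By \eqref{chart} and completeness, $R$ is finite free of this degree over the ring of definition of $\Delta_{H(r)}$. So the preimage of $\Delta_{H(r)}$ in $\YY_L$ is the disjoint union of the distinct translates of $B_r$. The function $H$ is an increasing bijection of $(0,\infty)$, and $H((j+1)/e)=\varphi(j)+1=a+1$.

For $r=(j+1)/e$ the stabilizer is $N$. It acts faithfully by translations on the reduction of $B_r$, and $\bar U$ is a separable additive polynomial defining the quotient. Thus $B_r\to\Delta_{a+1}$ is the lifting of an \'etale isogeny of $\GG_a$ with group $N$. As in \eqref{push}, the non-trivial characters of $N$ correspond to distinct sheaves $\LL_\psi(u_c)$. Decomposing $V$ under $N$ gives the first claim.

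To treat \eqref{res} we may assume that $\Lambda$ is a field. Cohomology is invariant under extension of the algebraically closed base field \cite[Lemma 15.6, Theorem 19.5]{scholze}, so we may also enlarge $F$ to have value group $\mathbb R$. Let $s=H(r)<a+1$, so that $r<(j+1)/e$. For $\sigma\in N$, the element $\sigma z-z=(\pi_L-\sigma\pi_L)/[b]$ reduces to zero, because $(j+1)\min(r,1/e)>r$. So $N$ acts trivially on the reduction of $B_r$ and, being normal, on that of each translate. The preimage of $\partial\Delta_s$ in $B_r$ is $\spe^{-1}\{\bar U\neq0\}$, and there $\LL_\chi(\xi)\cong\LL_\chi(U)$ is lifted from the reduction. Let $M^q$ be the $q$-th cohomology group of the full preimage of $\partial\Delta_s$, with coefficients in $\LL_\chi(\xi)$ extended by zero at $\pi_L=0$. By lemma \ref{tilt}, $N$ acts trivially on $M^q$. Then $(V\otimes M^q)^N=0$, so $\HH^\ast(G,V\otimes M^q)=0$, and the Hochschild-Serre spectral sequence gives
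\begin{equation}\label{circle}
\R\Gamma(\partial\Delta_s,\GGG)=0\qquad\text{for }0<s<a+1.
\end{equation}

Finally, let $\nu:\YY\to(0,\infty]$ be the continuous map whose value at a point is $\log|\xi|/\log|[\varpi]|$, computed at its rank one generization. For a compact interval $J$, let $\YY_J$ be the affinoid defined by the corresponding non-strict inequalities on $|\xi|$. The set $\nu^{-1}(J)$ is the intersection of the $\YY_{J'}$ over the compact intervals $J'$ which are neighbourhoods of $J$. It is also the set of specializations of points of $\YY_J$. Hence
$$
\R\Gamma(J,\R\nu_\ast\GGG)=\R\Gamma(\nu^{-1}(J),\GGG)=\R\Gamma(\YY_J,\GGG).
$$
The first equality is a passage to the limit \cite[2.4]{huber}. For the second, note that all specialization maps between stalks of $\GGG$ are bijective. By the description of stalks of direct images in \cite[2.6]{huber}, the restriction of $\GGG$ to $\nu^{-1}(J)$ is then the total direct image of its restriction to $\YY_J$.

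Taking for $J$ a point, \eqref{circle} shows that $\R\nu_\ast\GGG$ is supported on $[a+1,\infty]$. Taking $J=[a+1,\infty]$, we conclude that \eqref{res} is an isomorphism.
\end{proof}

\end{document}
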